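\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\BB}{\mathcal B}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title{Best constants in the change of window and the negativity of Wigner functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The best constant is found in the estimate of the $L^r$ norm of a short-time Fourier transform $V_gf$ by the $L^p$ norms of the transforms of $f$ and $g$ with Gaussian window, for $0<p\leq r<2$, and in the reverse estimate, for $2<r\leq p\leq\infty$. All extremal pairs are determined. As an application, it is shown that the best constant $K_d$ in the bound of the $L^1$ norm of a $d$-mode Wigner function by the normalized $L^{1/2}$ norm of the Husimi function lies between $2^{d/2}/\pi$ and $2^{d/2}$, and that $K_d>1$ for $d\geq3$. This gives a negative answer to a question of Gagatsos on several modes. His conjecture $K_1=1$ is not settled, but the known bound $K_1\leq2$ is lowered to $\sqrt2$.
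\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The dependence of the short-time Fourier transform $V_gf$ on the window $g$ has been a basic subject of time-frequency analysis since the introduction of Feichtinger's algebra \cite{Fei} (see \cite{Gro} for an account of the theory). If $\varphi$ is the standard Gaussian on $\RR^d$, the change of window lemma \cite[Lemma 11.3.3]{Gro} gives
\begin{equation}\label{classical}
\|V_gf\|_{L^1}\leq\|V_\varphi f\|_{L^1}\|V_\varphi g\|_{L^1}.
\end{equation}
Estimates of this kind for other exponents can be found in \cite{GS}, \cite{Toft} and \cite{CN}. These papers are concerned with the admissible exponents. Best constants are known when the right hand side contains the $L^2$ norms of $f$ and $g$, by the work of Lieb \cite{Lieb90}, and when the window is Gaussian, by the work of Janson \cite{Jan} and Carlen \cite{Car}. To our knowledge, the best constant in (\ref{classical}) has not been determined.

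The same problem occurs in quantum optics. Gagatsos \cite{Gag} conjectured that the Wigner function $W$ and the Husimi function $Q$ of every state satisfy, in the units used below,
\begin{equation}\label{gag}
\int_{\RR^{2d}}|W(z)|\,dz\leq K\left(2^{-d}\int_{\RR^{2d}}\sqrt{Q(z)}\,dz\right)^2
\end{equation}
with $K=1$ when $d=1$, and he asked whether this is true for $d$ modes. He proved (\ref{gag}) for one mode with $K=2$, which is the value $2^d$ given by (\ref{classical}). He also showed that no argument which treats $W$ as a general function on phase space can do better. Local maximality of coherent states within finite truncations of the number basis is obtained in \cite{Sen}.

We have two aims. The first is to find the best constants in the change of window. For equal exponents the result reads
\begin{equation}\label{equal}
\|V_gf\|_{L^p}\leq\left(\frac{p^{1/p}}{\sqrt2}\right)^d\|V_\varphi f\|_{L^p}\|V_\varphi g\|_{L^p},\qquad 0<p\leq2,
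\end{equation}
with the opposite inequality for $2\leq p\leq\infty$. Thus the correct constant in (\ref{classical}) is $2^{-d/2}$. Theorem \ref{main} also allows different exponents on the two sides. The second aim is to answer the question about several modes. In Theorem \ref{wigner} we prove that (\ref{gag}) with $K=1$ is false for every $d\geq3$, and that the least admissible $K$ has the exact order $2^{d/2}$. We do not decide whether $K=1$ is admissible for $d=1$ or $d=2$.

The proof rests on three known results: a convolution identity for spectrograms, which belongs to Werner's quantum harmonic analysis \cite{Wer}; the inequality of Janson and Carlen; and the sharp Young inequality with its converse \cite{Bec}, \cite{BL}, whose use for ambiguity functions goes back to \cite{Lieb90}. The new step is to apply the second of these to the products $\zeta\mapsto|V_\varphi f(z+\zeta)V_\varphi g(\zeta)|$, separately for each $z$.

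The material is divided in the following way.

\textbf{Section 1} fixes the notation and collects the known inequalities which are used.

In \textbf{Section 2} we estimate the convolution of a spectrogram with a Gaussian from both sides.

In \textbf{Section 3} we find the best constants, the extremal pairs and the corresponding inequality for entropies.

\textbf{Section 4} treats the Wigner and Husimi functions.

\section{Preliminaries}

We identify $(x,\xi)\in\RR^{2d}$ with $z=x-i\xi\in\CC^d$, and $dz$ is Lebesgue measure. For $z,w\in\CC^d$ we put $z\cdot w=\sum_jz_jw_j$. The inner product of $L^2=L^2(\RR^d)$ is linear in the first variable. The time-frequency shifts and the short-time Fourier transform are
\[
U_zg(t)=e^{2\pi i\xi\cdot t}g(t-x),\qquad V_gf(z)=\langle f,U_zg\rangle,\qquad f,g\in L^2.
\]
For $w=(y,\eta)$ and $z=(x,\xi)$ put $[w,z]=\eta\cdot x-\xi\cdot y$. We shall use the relations
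\begin{equation}\label{cov}
V_{U_wg}(U_wf)(z)=e^{2\pi i[w,z]}V_gf(z),\qquad |V_{U_wg}(U_vf)(z)|=|V_gf(z-v+w)|,
\end{equation}
and Moyal's formula $\int V_{g_1}f_1\overline{V_{g_2}f_2}\,dz=\langle f_1,f_2\rangle\overline{\langle g_1,g_2\rangle}$.

Let $\varphi(t)=2^{d/4}e^{-\pi|t|^2}$. The Bargmann transform
\[
\BB f(z)=2^{d/4}e^{-\pi z\cdot z/2}\int_{\RR^d}f(t)e^{-\pi|t|^2}e^{2\pi t\cdot z}\,dt
\]
is a unitary map of $L^2$ onto the space of entire functions in $L^2(\CC^d,e^{-\pi|z|^2}dz)$, and
\[
|V_\varphi f(z)|=|\BB f(z)|e^{-\pi|z|^2/2}.
\]
Moreover, $\BB(U_wf)(z)$ is a constant multiple of $e^{\pi z\cdot\bar w}\BB f(z-w)$. These facts are proved in \cite{Fol} and \cite{Gro}. We denote by $\HH$ the set of all functions $|H(z)|e^{-\pi|z|^2/2}$ with $H$ entire. It is invariant under translations.

For a measurable function $h$ on $\RR^{2d}$ and $0<p<\infty$ put
\[
\|h\|_{(p)}=\left(\left(\frac p2\right)^d\int_{\RR^{2d}}|h(z)|^p\,dz\right)^{1/p},\qquad \|h\|_{(\infty)}=\|h\|_{L^\infty}.
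\]
For $f\in L^2$ we write $|f|_p=\|V_\varphi f\|_{(p)}$. This is the (quasi-)norm of the modulation space $M^p$, normalized by $|\varphi|_p=1$; the value $\infty$ is allowed. For $s>0$ let $\gamma_s(z)=s^{-d}e^{-\pi|z|^2/s}$, and let $\gamma=\gamma_1=|V_\varphi\varphi|^2$. These are probability densities, and
\begin{equation}\label{gauss}
\gamma_s*\gamma=\gamma_{s+1},\qquad \|\sqrt{\gamma_s}\|_{(p)}=s^{d(1/p-1/2)}.
\end{equation}

The next result is due to Janson \cite{Jan} and Carlen \cite{Car}.

\begin{proposition}\label{carlen}
Let $h\in\HH$ and $0<p<q\leq\infty$. Then $\|h\|_{(q)}\leq\|h\|_{(p)}$. If the two sides are equal, finite and not zero, then $h(z)=ce^{-\pi|z-w|^2/2}$ for some $c>0$ and $w\in\CC^d$.
\end{proposition}

The statement about equality follows from the inequality, and we recall how. If equality holds, $t\mapsto\|h\|_{(t)}$ is constant on $[p,q]$. It is real analytic on $(p,\infty)$ and tends to $\sup h$ at infinity, so it equals $\sup h$ on $(p,\infty)$. By the submean inequality $h(z)^p\leq C\int_{|w-z|<1}h(w)^p\,dw$, the function $h$ vanishes at infinity. After a translation we may therefore suppose that $\sup h=h(0)$. Taking $t=2k>p$ with $k$ an integer, we find that the mean of $|H^k|^2$ with respect to a radial Gaussian probability measure is $|H^k(0)|^2$. By the orthogonality of monomials, $H$ is constant.

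We need the sharp Young inequality of Beckner \cite{Bec} and Brascamp and Lieb \cite{BL}, together with its converse from \cite{BL}, in the following form (see also \cite{Bar}).

\begin{proposition}\label{young}
Let $q_1,q_2,q_3$ all belong to $(1,\infty)$, resp.\ all belong to $(0,1)$, and let $1/q_1+1/q_2=1+1/q_3$. Among nonzero nonnegative $u\in L^{q_1}(\RR^{2d})$ and $v\in L^{q_2}(\RR^{2d})$, the quotient
\[
\frac{\|u*v\|_{L^{q_3}}}{\|u\|_{L^{q_1}}\|v\|_{L^{q_2}}}
\]
is largest, resp.\ smallest, for $u=\gamma_s$ and $v=\gamma$, where $s=(1-1/q_1)/(1-1/q_2)$.
\end{proposition}

The first assertion is also true for $q_3=\infty$ and $q_1,q_2\in(1,\infty)$, where it is H\"older's inequality.

For a bounded probability density $u$ on $\RR^{2d}$, the entropy $\Ent u=-\int u\ln u\,dz$ is well defined in $(-\infty,\infty]$. One has $\Ent\gamma=d$. Part a) below is Lieb's theorem on the Wehrl entropy \cite{Lieb78}, and part b) is a case of the entropy power inequality of Shannon and Stam \cite{Stam}, \cite{Lieb78}.

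\begin{proposition}\label{entropy}
a) If $h\in\HH$ and $\int h^2\,dz=1$, then $\Ent(h^2)\geq d$.

b) If $u$ is a bounded probability density on $\RR^{2d}$ with finite entropy, then
\[
e^{\Ent(u*\gamma)/d}\geq e^{\Ent(u)/d}+e.
\]
\end{proposition}

Let $A$ be a complex symmetric $d\times d$ matrix with operator norm $\|A\|<1$. Define $f_A\in L^2$ by
\[
\BB f_A(z)=\det(I-A^*A)^{1/4}e^{\pi z\cdot Az/2}.
\]
Then $f_A$ is a multiple of $e^{-\pi t\cdot\Lambda t}$, where $\Lambda=(I-A)(I+A)^{-1}$ has positive definite real part, and $f_0=\varphi$. The Gaussian integral formula (see \cite[Appendix A]{Fol}) gives $\|f_A\|_{L^2}=1$ and $|\langle f_A,f_B\rangle|^2=1/\kappa(A,B)$, where
\[
\kappa(A,B)=\frac{|\det(I-B^*A)|}{\det(I-A^*A)^{1/2}\det(I-B^*B)^{1/2}}.
\]

\begin{lemma}\label{gaussians}
For $0<p\leq\infty$ one has $\|V_{f_B}f_A\|_{(p)}=\kappa(A,B)^{1/p-1/2}$.
\end{lemma}

\begin{proof}
Put $\kappa=\kappa(A,B)$. Evaluating the Gaussian integral which defines the transform, we get $|V_{f_B}f_A|^2=\kappa^{-1}e^{-q}$ with a real quadratic form $q$ on $\RR^{2d}$. By Moyal's formula $\int e^{-q}\,dz=\kappa$, so $q$ is positive definite. This settles $p=\infty$. For finite $p$, a dilation gives $\int e^{-pq/2}\,dz=(2/p)^d\kappa$, and the assertion follows.
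\end{proof}

\section{Gaussian smoothing of spectrograms}

For $f,g\in L^2$ and $z\in\RR^{2d}$ put
\[
h_z(\zeta)=|V_\varphi f(z+\zeta)|\,|V_\varphi g(\zeta)|,\qquad\zeta\in\RR^{2d}.
\]
Since $|z+\zeta|^2+|\zeta|^2=2|\zeta|^2+2\re(\zeta\cdot\bar z)+|z|^2$, we have
\begin{equation}\label{slice}
h_z(\zeta)=\left|\BB f(z+\zeta)\,\BB g(\zeta)\,e^{-\pi\zeta\cdot\bar z-\pi|z|^2/2}\right|e^{-\pi|\zeta|^2}.
\end{equation}
The function inside the modulus is entire in $\zeta$. Hence $h_z(\cdot/\sqrt2)\in\HH$ for every $z$.

The following identity is known; it is an instance of the associativity and commutativity of the convolutions in \cite{Wer}. We include its short proof.

\begin{lemma}\label{identity}
For $f,g\in L^2$ and every $z\in\RR^{2d}$,
\[
\left(|V_gf|^2*\gamma\right)(z)=\int_{\RR^{2d}}h_z(\zeta)^2\,d\zeta.
\]
\end{lemma}

\begin{proof}
For $u\in L^1(\RR^{2d})$ put $\hat u(w)=\int u(z)e^{2\pi i[w,z]}\,dz$, and let $\chi_f(w)=\langle U_wf,f\rangle$. The first relation in (\ref{cov}) and Moyal's formula show that the transform of $|V_gf|^2$ is $\chi_f\overline{\chi_g}$. So the transform of the left hand side of the identity is $\chi_f\overline{\chi_g}|\chi_\varphi|^2$. The right hand side is the convolution of $|V_\varphi f|^2$ with the reflection of $|V_\varphi g|^2$, and its transform is $\chi_f\overline{\chi_\varphi}\cdot\overline{\chi_g}\chi_\varphi$. Thus the two sides agree almost everywhere. Both are convolutions of an integrable function with a bounded one, so they are continuous and agree everywhere.
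\end{proof}

From now on, for given exponents $p$ and $r$, we use the notation
\[
a=\frac1r-\frac12,\qquad b=\frac1p-\frac12.
\]

\begin{proposition}\label{smooth}
Let $f,g\in L^2$. If $0<p\leq2$, then
\begin{equation}\label{smoothineq}
\left\|\left(|V_gf|^2*\gamma\right)^{1/2}\right\|_{(p)}\leq2^{bd}|f|_p|g|_p.
\end{equation}
If $2\leq p\leq\infty$, the opposite inequality holds. Suppose that $p\neq2$ and that the two sides are equal, finite and not zero. Then $f=c_1U_vf_A$ and $g=c_2U_wf_{-A}$ for some $c_1,c_2\in\CC$, some $v,w\in\RR^{2d}$ and some symmetric $A$ with $\|A\|<1$.
\end{proposition}

\begin{proof}
We have $\|h_z(\cdot/\sqrt2)\|_{(q)}=2^{d/q}\|h_z\|_{(q)}$ for all $q$. Apply Proposition \ref{carlen} to $h_z(\cdot/\sqrt2)$ with the exponents $p$ and $2$. By Lemma \ref{identity} we obtain, for $p\leq2$,
\begin{equation}\label{pointwise}
\left(|V_gf|^2*\gamma\right)(z)^{1/2}=\|h_z\|_{(2)}\leq2^{bd}\|h_z\|_{(p)},\qquad z\in\RR^{2d},
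\end{equation}
and the opposite inequality for $p\geq2$. The substitution $z\mapsto z-\zeta$ shows that the norm $\|\cdot\|_{(p)}$ of the function $z\mapsto\|h_z\|_{(p)}$ is $|f|_p|g|_p$. This proves both inequalities.

Now suppose that equality holds as in the statement. We claim that there is equality in (\ref{pointwise}) for at least one $z$. For finite $p$ it holds for almost every $z$. For $p=\infty$, the functions $|V_\varphi f|$ and $|V_\varphi g|$ attain their maxima, so there is a $z$ with $\|h_z\|_{(\infty)}=|f|_\infty|g|_\infty$. For this $z$,
\[
2^{-d/2}\|h_z\|_{(\infty)}\leq\|h_z\|_{(2)}\leq\sup_{z'}\|h_{z'}\|_{(2)}=2^{-d/2}|f|_\infty|g|_\infty,
\]
which proves the claim.

Fix such a $z$. By Proposition \ref{carlen} and (\ref{slice}), the function $\zeta\mapsto\BB f(z+\zeta)\BB g(\zeta)$ is the exponential of an affine function. In particular $\BB f=e^{P_1}$ and $\BB g=e^{P_2}$ with entire $P_1,P_2$. Since $\re P_j(\zeta)\leq C+\pi|\zeta|^2/2$, the Borel--Carath\'eodory inequality shows that $P_1$ and $P_2$ are polynomials of degree at most two. Their quadratic parts have sum zero. Write them as $\pm\pi\zeta\cdot A\zeta/2$ with $A$ symmetric. As $|V_\varphi f|^2$ is integrable, the form $\re(\zeta\cdot A\zeta)-|\zeta|^2$ is negative definite, that is, $\|A\|<1$.

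Time-frequency shifts do not change the quadratic parts. Shift $f$ and $g$ so that $|V_\varphi f|$ and $|V_\varphi g|$ are largest at the origin. Then the linear parts of $P_1$ and $P_2$ vanish, and the shifted functions are multiples of $f_A$ and $f_{-A}$.
\end{proof}

It remains to remove the convolution. For $\theta\geq1$ define
\[
R_\theta(s)=s\left(\frac2{1+s}\right)^\theta,\qquad c(\theta)=\sup_{s\geq1}R_\theta(s).
\]
The function $R_1$ increases strictly to $2$. For $\theta>1$, the derivative of $\ln R_\theta$ is $1/s-\theta/(1+s)$, so the supremum is attained only at $s=\max\{1,1/(\theta-1)\}$. Therefore, with $0^0=1$,
\[
c(\theta)=\frac{2^\theta(\theta-1)^{\theta-1}}{\theta^\theta}\quad\text{for }1\leq\theta\leq2,\qquad c(\theta)=1\quad\text{for }\theta\geq2.
\]
If $0<p\leq r<2$ or $2<r\leq p\leq\infty$, then $a$ and $b$ have the same sign and $b/a\geq1$.

\begin{lemma}\label{remove}
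Let $u\geq0$ be bounded and integrable on $\RR^{2d}$, and suppose that $\theta=b/a\leq2$. If $0<p\leq r<2$, then
\begin{equation}\label{removeineq}
\|\sqrt u\|_{(r)}\leq c(\theta)^{ad}\,2^{-bd}\,\|\sqrt{u*\gamma}\|_{(p)}.
\end{equation}
If $2<r\leq p\leq\infty$, the opposite inequality holds.
\end{lemma}

\begin{proof}
Let first $p=r$, so that the constant is $1$. For $p<2$, Jensen's inequality gives $(u*\gamma)^{p/2}\geq u^{p/2}*\gamma$, and it is enough to integrate. For $2<p<\infty$ Jensen's inequality is reversed, and for $p=\infty$ we have $u*\gamma\leq\|u\|_{L^\infty}$.

Let $p\neq r$. Put $q_1=r/2$, $q_3=p/2$ and $1/q_2=1+2(b-a)$. These exponents satisfy the assumptions of Proposition \ref{young}, or of the remark after it when $p=\infty$, and
\[
s=\frac{1-1/q_1}{1-1/q_2}=\frac a{b-a}=\frac1{\theta-1}\geq1.
\]
Taking $v=\gamma$ there, we see that among nonzero nonnegative $u\in L^{q_1}$ the quotient $\|\sqrt u\|_{(r)}/\|\sqrt{u*\gamma}\|_{(p)}$ is largest at $u=\gamma_s$ if $r<2$, and smallest at $u=\gamma_s$ if $r>2$. By (\ref{gauss}) its value at $\gamma_s$ is
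\[
\frac{s^{ad}}{(1+s)^{bd}}=R_\theta(s)^{ad}\,2^{-bd}=c(\theta)^{ad}\,2^{-bd}.
\]
For $r>2$, the function $u$ of the lemma belongs to $L^{q_1}$. For $r<2$, we apply the result to the restrictions of $u$ to balls and use monotone convergence.
\end{proof}

\section{The change of window}

We can now combine the two estimates. No loss occurs in doing so, because the pairs $(f_A,f_{-A})$ with $A=\tau I$ give equality in (\ref{smoothineq}) and, for a suitable $\tau$ or as $\tau\to1$, also in (\ref{removeineq}).

\begin{theorem}\label{main}
Let $f,g\in L^2(\RR^d)$, and put $a=1/r-1/2$, $b=1/p-1/2$, $\theta=b/a$.
\begin{itemize}
\item[a)] If $0<p\leq r<2$, then $\|V_gf\|_{(r)}\leq c(\theta)^{ad}\,|f|_p|g|_p$.
\item[b)] If $2<r\leq p\leq\infty$, then $\|V_gf\|_{(r)}\geq c(\theta)^{ad}\,|f|_p|g|_p$.
\item[c)] In both cases the constant is the best possible.
\item[d)] Let $0<|f|_p|g|_p<\infty$. If $p=r$, the inequalities are strict. If $p\neq r$, equality holds if and only if
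\[
f=c_1U_vf_A,\qquad g=c_2U_wf_{-A},
\]
where $c_1,c_2\in\CC$, $v,w\in\RR^{2d}$, and $A$ is a symmetric matrix with $A^*A=\max\{2/\theta-1,0\}I$.
\end{itemize}
\end{theorem}

\begin{proof}
We start with a) and b). If $\theta\leq2$, apply Lemma \ref{remove} to $u=|V_gf|^2$ and then use Proposition \ref{smooth}. If $\theta>2$, define $p_*$ by $1/p_*-1/2=2a$. It lies strictly between $p$ and $r$, and the assertion for the pair $(p_*,r)$ has just been proved, with constant $c(2)^{ad}=1$. By Proposition \ref{carlen}, $|\cdot|_{p_*}\leq|\cdot|_p$ in case a), and $|\cdot|_{p_*}\geq|\cdot|_p$ in case b). This gives the assertion for $(p,r)$.

Next we prove c). Let $A$ be symmetric with singular values $\tau_1,\dots,\tau_d\in[0,1)$, and put $s_j=(1+\tau_j^2)/(1-\tau_j^2)$. Then
\[
\kappa(A,-A)=\prod_{j=1}^ds_j,\qquad \kappa(A,0)\kappa(-A,0)=\prod_{j=1}^d\frac1{1-\tau_j^2}=\prod_{j=1}^d\frac{1+s_j}2.
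\]
Lemma \ref{gaussians} gives
\begin{equation}\label{quotient}
\frac{\|V_{f_{-A}}f_A\|_{(r)}}{|f_A|_p|f_{-A}|_p}=\prod_{j=1}^dR_\theta(s_j)^a.
\end{equation}
The numbers $s_j$ can be chosen freely in $[1,\infty)$. Hence the right hand side comes arbitrarily close to $c(\theta)^{ad}$.

Finally we prove d). Suppose that equality holds. If $\theta\leq2$, there must be equality in Proposition \ref{smooth}, so $f=c_1U_vf_A$ and $g=c_2U_wf_{-A}$ for some $A$. If $\theta>2$, we must have $|f|_{p_*}=|f|_p$ and $|g|_{p_*}=|g|_p$, and Proposition \ref{carlen} gives the same conclusion with $A=0$. By (\ref{cov}), the quotient $\|V_gf\|_{(r)}/(|f|_p|g|_p)$ for any such pair is (\ref{quotient}). It equals $c(\theta)^{ad}$ exactly when $R_\theta(s_j)=c(\theta)$ for every $j$. This is impossible for $\theta=1$. For $\theta>1$ it means that $s_j=\max\{1,1/(\theta-1)\}$, that is, $\tau_j^2=\max\{2/\theta-1,0\}$ for every $j$.
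\end{proof}

For $p=r$ the constant is $2^{d(1/p-1/2)}$. Returning to the usual $L^p$ norms, we obtain (\ref{equal}) and its reverse; the case $p=2$ is Moyal's formula.

\begin{remark}
Parts a) and b) extend to mixed states. Let $(f_j)$ and $(g_k)$ be sequences of unit vectors and let $(\lambda_j)$, $(\mu_k)$ be probability vectors. Replace $|V_gf|^2$, $|V_\varphi f|^2$ and $|V_\varphi g|^2$ by
\[
\sum_{j,k}\lambda_j\mu_k|V_{g_k}f_j|^2,\qquad\sum_j\lambda_j|V_\varphi f_j|^2,\qquad\sum_k\mu_k|V_\varphi g_k|^2.
\]
Square (\ref{pointwise}) for each pair $(f_j,g_k)$, multiply by $\lambda_j\mu_k$ and add. On nonnegative functions the $L^{p/2}$ norm is superadditive for $p\leq2$ and subadditive for $p\geq2$. Hence (\ref{pointwise}) and its reverse hold for the mixtures, and the case $\theta\leq2$ follows as before. In particular this covers $p=r$.
\end{remark}

At $p=r=2$ the inequalities become an identity, and their place is taken by an inequality for entropies. For unit vectors $f,g\in L^2$ put
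\[
\Delta(f,g)=\Ent\left(|V_gf|^2\right)-d,\qquad\Delta(f)=\Delta(f,\varphi).
\]
Lieb \cite{Lieb90} proved that $\Delta(f,g)\geq0$. We obtain an upper bound in terms of the excess Wehrl entropies $\Delta(f)$ and $\Delta(g)$.

\begin{theorem}
For all unit vectors $f,g\in L^2(\RR^d)$,
\begin{equation}\label{epi}
1+e^{\Delta(f,g)/d}\leq2e^{(\Delta(f)+\Delta(g))/d}.
\end{equation}
Equality is attained for every finite nonnegative value of $\Delta(f)+\Delta(g)$. In particular,
\[
\Delta(f,g)\leq\Delta(f)+\Delta(g)+d\ln2,\qquad\Delta(f,g)\leq2\Delta(f)+2\Delta(g).
\]
\end{theorem}

\begin{proof}
We may assume that $\Delta(f)$ and $\Delta(g)$ are finite. Put $u=|V_gf|^2$ and $n=u*\gamma$, so that $0<n\leq1$. By Lemma \ref{identity}, $h_z^2/n(z)$ is a probability density for each $z$. Proposition \ref{entropy} a), applied to the normalized multiple of $h_z(\cdot/\sqrt2)$, shows that its entropy is at least $d-d\ln2$. Hence
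\[
-\int h_z^2\ln h_z^2\,d\zeta\geq-n(z)\ln n(z)+(d-d\ln2)\,n(z).
\]
All terms are nonnegative. Integrating in $z$, we get
\[
\Delta(f)+\Delta(g)+2d\geq\Ent n+d-d\ln2.
\]
So $\Ent n$ is finite. By the concavity of $-t\ln t$ we have $\Ent u\leq\Ent n$, and Proposition \ref{entropy} b) applies. It gives
\[
1+e^{\Delta(f,g)/d}\leq e^{(\Ent n-d)/d}\leq2e^{(\Delta(f)+\Delta(g))/d}.
\]
The last two inequalities of the theorem follow from $2x-1\leq2x$ and $2x-1\leq x^2$.

The formula for $|V_{f_B}f_A|^2$ in the proof of Lemma \ref{gaussians} gives $\Delta(f_A,f_B)=\ln\kappa(A,B)$. Take $f=f_{\tau I}$ and $g=f_{-\tau I}$ with $0\leq\tau<1$, and put $s=(1+\tau^2)/(1-\tau^2)$. Then both sides of (\ref{epi}) equal $1+s$, and $s$ runs through $[1,\infty)$.
\end{proof}

\section{Wigner and Husimi functions}

The Wigner transform of $f,g\in L^2$ is
\[
W(f,g)(x,\xi)=\int_{\RR^d}f\left(x+\frac t2\right)\overline{g\left(x-\frac t2\right)}e^{-2\pi i\xi\cdot t}\,dt,
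\]
and we write $W(f)=W(f,f)$. With $\check g(t)=g(-t)$ one has $|W(f,g)(z)|=2^d|V_{\check g}f(2z)|$ and $|\check g|_1=|g|_1$. Hence Theorem \ref{main} gives
\begin{equation}\label{cross}
\|W(f,g)\|_{L^1}=\|V_{\check g}f\|_{(1)}\leq2^{d/2}|f|_1|g|_1,
\end{equation}
with the best constant. Since the Weyl quantization satisfies $\langle\sigma^wf,g\rangle=\int\sigma\,W(f,g)\,dz$, the number $2^{d/2}$ is also the best constant in $|\langle\sigma^wf,g\rangle|\leq C\|\sigma\|_{L^\infty}|f|_1|g|_1$.

A state of $d$ modes is a positive operator $\varrho=\sum_k\lambda_k\langle\cdot,e_k\rangle e_k$ of trace one on $L^2(\RR^d)$, with $(e_k)$ orthonormal. Its Wigner and Husimi functions are
\[
W_\varrho=\sum_k\lambda_kW(e_k),\qquad Q_\varrho=\sum_k\lambda_k|V_\varphi e_k|^2.
\]
Let $K_d$ be the least constant such that
\[
\|W_\varrho\|_{L^1}\leq K_d\left\|\sqrt{Q_\varrho}\right\|_{(1)}^2
\]
for all states of $d$ modes. This is (\ref{gag}). The state given by $\varphi$ shows that $K_d\geq1$. In the units of \cite{Gag}, the inequality with the constant $(8\pi)^{-d}$ considered there is the assertion $K_d=1$.

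To bound $K_d$ from below we have to pass from pairs of functions to a single function. This is done by separating the components in phase space.

\begin{lemma}\label{separate}
Let $g_1,\dots,g_m$ be Schwartz functions. Fix $w_0\in\RR^{2d}\setminus\{0\}$, and put $w_j=2^jw_0$ and $f^T=\sum_{j=1}^mU_{Tw_j}g_j$. Then, as $T\to\infty$,
\[
|f^T|_1\to\sum_j|g_j|_1,\qquad\|W(f^T)\|_{L^1}\to\sum_j\|W(g_j)\|_{L^1}+\frac2\pi\sum_{j\neq k}\|W(g_j,g_k)\|_{L^1}.
\]
\end{lemma}

\begin{proof}
Suppose that finitely many functions $u_i^T$ satisfy $|u_i^T(z)|\leq G_i(z-z_i^T)$, where the $G_i$ are fixed integrable functions and the mutual distances of the points $z_i^T$ tend to infinity. Then
\begin{equation}\label{additive}
\Big\|\sum_iu_i^T\Big\|_{L^1}-\sum_i\|u_i^T\|_{L^1}\to0.
\end{equation}
Indeed, up to an arbitrarily small error in $L^1$, uniform in $T$, each $u_i^T$ is supported in a ball of fixed radius about $z_i^T$, and these balls are eventually disjoint. By (\ref{cov}), this proves the first limit.

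A change of variables gives
\[
W(U_vf,U_wg)(z)=c\,e^{2\pi i[v-w,z]}\,W(f,g)\left(z-\frac{v+w}2\right),
\]
where $|c|=1$ and $c$ does not depend on $z$. Also $W(g,f)=\overline{W(f,g)}$. Thus $W(f^T)$ is the sum of the translates of $W(g_j)$ by $Tw_j$ and, for $j<k$, of the translates by $T(w_j+w_k)/2$ of the functions
\[
2\re\left(c_{jk}^T\,e^{2\pi iT[w_j-w_k,z]}\,W(g_j,g_k)(z)\right),\qquad|c_{jk}^T|=1.
\]
The points $w_j+w_k$, $j\leq k$, are distinct, so (\ref{additive}) applies.

It remains to check that, for $G\in L^1(\RR^{2d})$, $v\neq0$ and $|c^T|=1$,
\[
\int\left|\re\left(c^Te^{2\pi iT[v,z]}G(z)\right)\right|dz\to\frac2\pi\|G\|_{L^1}.
\]
Write $G=|G|e^{i\psi}$ with $\psi$ real and measurable, and expand $|\cos t|$ in its absolutely convergent Fourier series. The constant term is $2/\pi$. The contribution of every other term tends to zero, by the Riemann--Lebesgue lemma for the functions $|G|e^{il\psi}$, $l\neq0$.
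\end{proof}

\begin{theorem}\label{wigner}
For every $d\geq1$,
\[
\frac{2^{d/2}}\pi\leq K_d\leq2^{d/2}.
\]
Moreover, $K_d>1$ for every $d\geq3$.
\end{theorem}

\begin{proof}
For the upper bound we pass from pure to mixed states by convexity, as in \cite{Gag}. By (\ref{cross}) and Minkowski's integral inequality in $\ell^2$,
\[
\|W_\varrho\|_{L^1}\leq2^{d/2}\sum_k\left(2^{-d}\int\sqrt{\lambda_k}\,|V_\varphi e_k|\,dz\right)^2\leq2^{d/2}\left(2^{-d}\int\sqrt{Q_\varrho}\,dz\right)^2.
\]

For the lower bounds, let $m\geq2$, $\omega=e^{2\pi i/m}$ and $0<\tau<1$. Put $g_j=f_{A_j}$ with $A_j=\tau\omega^jI$, $j=1,\dots,m$. These functions are even, so Lemma \ref{gaussians} and the identity in (\ref{cross}) give
\[
|g_j|_1=(1-\tau^2)^{-d/4},\qquad\|W(g_j,g_k)\|_{L^1}=\frac{|1-\tau^2\omega^{j-k}|^{d/2}}{(1-\tau^2)^{d/2}}.
\]
By homogeneity, $\|W(f)\|_{L^1}\leq K_d|f|_1^2$ for every Schwartz function $f$. Apply this to the functions $f^T$ of Lemma \ref{separate}, let $T\to\infty$ and omit the terms with $j=k$. We obtain
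\[
K_d\geq\frac2{\pi m^2}\sum_{j\neq k}|1-\tau^2\omega^{j-k}|^{d/2}.
\]
Letting $\tau\to1$, we arrive at
\begin{equation}\label{lower}
K_d\geq\frac2{\pi m}\sum_{k=1}^{m-1}\left(2\sin\frac{\pi k}m\right)^{d/2}.
\end{equation}
For $m=2$ this is $K_d\geq2^{d/2}/\pi$, which exceeds $1$ when $d\geq4$. For $d=3$ we let $m\to\infty$ in (\ref{lower}) and get
\[
K_3\geq\frac2{\pi^2}\int_0^\pi(2\sin t)^{3/2}\,dt=\frac2\pi\,\frac{\Gamma(5/2)}{\Gamma(7/4)^2}=\frac8{3\sqrt\pi\,\Gamma(3/4)^2}.
\]
Since $\sqrt\pi<1.7725$ and $\Gamma(3/4)<1.2255$, the last denominator is less than $7.99$. Hence $K_3>1$.
\end{proof}

For the two remaining dimensions the theorem leaves $1\leq K_1\leq\sqrt2$ and $1\leq K_2\leq2$.

\begin{example}
For $d\geq4$ two components are enough to violate (\ref{gag}) with $K=1$. Let $\lambda>0$, $s=(\lambda+\lambda^{-1})/2$, and
\[
g_1(t)=(2\lambda)^{d/4}e^{-\pi\lambda|t|^2},\qquad g_2(t)=(2/\lambda)^{d/4}e^{-\pi|t|^2/\lambda}.
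\]
These are the functions $f_{\pm\tau I}$ with $\tau=(1-\lambda)/(1+\lambda)$. By Lemmas \ref{gaussians} and \ref{separate},
\[
\lim_{T\to\infty}\frac{\|W(f^T)\|_{L^1}}{|f^T|_1^2}=\frac12\left(1+\frac2\pi s^{d/2}\right)\left(\frac2{1+s}\right)^{d/2}.
\]
This tends to $2^{d/2}/\pi$ as $s\to\infty$. For $d=4$ and $\lambda=9+4\sqrt5$ we have $s=9$, and the value is $(1+162/\pi)/50>1.05$.
\end{example}

\end{document}
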